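\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Energy comparison in $p$-Calder\'on's problem]
{Boundary determination and inclusions in $p$-Calder\'on's problem
by comparing energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the reconstruction theorems in
Brander's thesis on the equation
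\[
\dive\bigl(\sigma\abs{\nabla u}^{p-2}\nabla u\bigr)=0, \qquad 1<p<\infty .
\]
The conductivity and its gradient at a boundary point are the first two
coefficients in the expansion of an energy measurement.
The proof rescales one $p$-harmonic function and applies Young's inequality.
It needs no regularity theory, and it works for $C^1$ conductivities in
$C^1$ domains.
The same inequality gives the exact convex hull of an inclusion, even of a
perfectly conducting or perfectly insulating one.
\end{abstract}

\maketitle

\section{Calder\'on's problem}

In electrical impedance tomography one applies voltages to the surface of a
body and tries to infer its conductivity from the resulting
currents~\cite{Cal}.
Salo and Zhong~\cite{SZ} posed the question for materials in which the current
obeys the power law $-\sigma\abs{\nabla u}^{p-2}\nabla u$.
Brander's thesis~\cite{Thesis} gives two kinds of answers:
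\begin{itemize}
\item The measurements determine $\nabla\sigma$ on the boundary, if the
boundary is $C^3$ and the conductivity is $C^2$ \cite[theorem~5.3]{Thesis}.
\item They determine the convex hull of an inclusion of finite positive
conductivity, and a superset of the hull if the conductivity of the inclusion
is zero or infinite \cite[theorems~6.1 and~6.2]{Thesis}.
\end{itemize}

Our main purpose is a simpler proof of the first statement.
For a vector $\alpha$ pointing into the body at a boundary point $x_0$, we
construct voltages $u_\eps$ such that
\[
\frac{\text{energy of $u_\eps$ at conductivity $\sigma$}}
     {\text{energy of $u_\eps$ at conductivity $1$}}
=\sigma(x_0)+\eps\,\alpha\cdot\nabla\sigma(x_0)+o(\eps).
\]
This is theorem~\ref{thm:boundary}, and its proof uses only
lemmas~\ref{lem:energy} and~\ref{lem:quadrupole}.
The second statement is contained in theorem~\ref{thm:inclusion}.
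Both theorems are stronger than their counterparts in the thesis.
Beyond elementary facts about Sobolev spaces, everything we use is proved
below; the references serve to give credit.

Our standing notation is as follows:
\begin{itemize}
\item The set $\Omega\subset\R^d$ is open and bounded, $d\ge2$, $1<p<\infty$
and $p'=p/(p-1)$.
\item The conductivity $\sigma\colon\Omega\to[0,\infty]$ is measurable.
It is \emph{non-degenerate} on a set if $\sigma$ and $1/\sigma$ are bounded
there.
We agree that $0\cdot\infty=0$, $1/0=\infty$ and $1/\infty=0$.
\item A field $J\in L^{p'}(\Omega;\R^d)$ is \emph{divergence free} if
$\int_\Omega J\cdot\nabla\varphi\der x=0$ for every
$\varphi\in W^{1,p}_0(\Omega)$.
\item The \emph{flux} of a real-valued function $u$ is
$j=\abs{\nabla u}^{p-2}\nabla u$, and $u$ is \emph{$p$-harmonic} where its
flux is divergence free.
\end{itemize}

\section{$p$-conductivity equation}

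\subsection{Dirichlet to Neumann map}

The energy of the boundary values $f\in W^{1,p}(\Omega)$ is
\[
E_\sigma(f)=\inf\Bigl\{\int_\Omega\sigma\abs{\nabla v}^p\der x \;;\;
v\in f+W^{1,p}_0(\Omega)\Bigr\}.
\]
The weak Dirichlet to Neumann map is given by
\[
\ip{\Lambda_\sigma f}{g}
=\int_\Omega\sigma\abs{\nabla\bar f}^{p-2}\nabla\bar f\cdot\nabla\bar g\der x,
\]
where $\bar f$ attains the infimum, and $\bar g\in g+W^{1,p}_0(\Omega)$ has
zero gradient where $\sigma=\infty$; see \cite[section~3]{Thesis}.
The choice $\bar g=\bar f$ shows that
\[
\ip{\Lambda_\sigma f}{f}=E_\sigma(f).
\]
These numbers are the only data we use.
We work directly with the infimum, so we neither need nor reprove the existence
of $\bar f$.

The first part of the next lemma is the classical pair of variational
principles of Dirichlet and Thomson.
The second part is the monotonicity inequality of Brander, Kar and
Salo~\cite{BKS} for a constant background.

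\begin{lemma}\label{lem:energy}
If $v\in f+W^{1,p}_0(\Omega)$ and $J$ is divergence free, then
\begin{equation}\label{eq:dual}
p\int_\Omega J\cdot\nabla f\der x
-(p-1)\int_\Omega\sigma^{-\frac1{p-1}}\abs{J}^{p'}\der x
\le E_\sigma(f)\le\int_\Omega\sigma\abs{\nabla v}^p\der x .
\end{equation}
If $u\in W^{1,p}(\Omega)$ is $p$-harmonic, then
$E_1(u)=\int_\Omega\abs{\nabla u}^p\der x$ and
\begin{equation}\label{eq:mono}
(p-1)\int_\Omega\bigl(1-\sigma^{-\frac1{p-1}}\bigr)\abs{\nabla u}^p\der x
\le E_\sigma(u)-E_1(u)
\le\int_\Omega(\sigma-1)\abs{\nabla u}^p\der x .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound in \eqref{eq:dual} is the definition of $E_\sigma$.
Young's inequality gives
\[
p\,J\cdot\nabla v\le\sigma\abs{\nabla v}^p
+(p-1)\sigma^{-\frac1{p-1}}\abs{J}^{p'},
\]
and by our conventions this also holds where $\sigma$ is $0$ or $\infty$.
Integrate, use $\int_\Omega J\cdot\nabla v=\int_\Omega J\cdot\nabla f$, and
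take the infimum over $v$ to get the lower bound.
For the second part take $f=v=u$ and $J=j$, and note that
$j\cdot\nabla u=\abs{j}^{p'}=\abs{\nabla u}^p$.
The case $\sigma=1$ gives $E_1(u)$, and subtracting it gives \eqref{eq:mono}.
\end{proof}

\subsection{A quadrupole solution}

For boundary determination we need one $p$-harmonic function outside a ball
whose energy density has a finite first moment.
The fundamental solution qualifies only when $p<(d+1)/2$.
A quadrupole works for every $p$; when $p=2$, it is $y_1y_2\abs{y}^{-d-2}$.
The proof is an instance of the familiar Saint-Venant argument, in which a
Poincar\'e inequality on cross-sections forces the energy to decay; see for
example~\cite{MRV}.

\begin{lemma}\label{lem:quadrupole}
There is a function $U\in W^{1,p}_{\mathrm{loc}}(\R^d)$ that is $p$-harmonic
and non-constant outside the closed unit ball $B$, and satisfies
\begin{equation}\label{eq:moment}
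\int_{\R^d}(1+\abs{y})\abs{\nabla U}^p\der y<\infty .
\end{equation}
Moreover, on almost every sphere $S_r=\{y\,;\abs{y}=r\}$,
\begin{equation}\label{eq:sphere}
\|U\|_{L^p(S_r)}\le\frac{\pi r}{4}\,\|\nabla U\|_{L^p(S_r)} .
\end{equation}
\end{lemma}

\begin{proof}
Minimize $\int_{\R^d}\abs{\nabla v}^p\der y$ over all
$v\in W^{1,p}_{\mathrm{loc}}(\R^d)$ with $v=y_1y_2$ on $B$.
The infimum is finite.
Since the values on $B$ are fixed, Poincar\'e's inequality bounds a minimizing
sequence in $W^{1,p}$ of every ball.
Hence a minimizer $U$ exists by weak lower semicontinuity, and it is unique by
strict convexity.
It satisfies
\begin{equation}\label{eq:EL}
\int_{\R^d}\abs{\nabla U}^{p-2}\nabla U\cdot\nabla\varphi\der y=0
\quad\text{if $\varphi=0$ on $B$ and $\nabla\varphi\in L^p(\R^d)$.}
\end{equation}
So $U$ is $p$-harmonic outside $B$.
It is not constant there, since its trace on $S_1$ is $y_1y_2$.

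Let $R_\theta$ be the rotation by the angle $\theta$ in the $(y_1,y_2)$-plane.
The function $-U\circ R_{\pi/2}$ is also a minimizer, so it equals $U$.
Integrating along a quarter circle, we get for almost every $y$
\[
2\abs{U(y)}=\abs{U(y)-U(R_{\pi/2}y)}
\le\abs{y}\int_0^{\pi/2}\abs{\nabla U(R_\theta y)}\der\theta .
\]
Taking the norm in $L^p(S_r)$ gives \eqref{eq:sphere} by Minkowski's
inequality.

Let $L>0$, $\omega(y)=\min\{(\abs{y}-1)_+,L\}$ and
$A=\{y\,;1<\abs{y}<L+1\}$.
Use $\varphi=\omega U$ in \eqref{eq:EL}, and then H\"older's inequality and
\eqref{eq:sphere} on each sphere:
\[
\int_{\R^d}\omega\abs{\nabla U}^p
\le\int_A\abs{U}\abs{\nabla U}^{p-1}
\le\frac\pi4\int_A\abs{y}\abs{\nabla U}^p
\le\frac\pi4\int_{\R^d}(\omega+1)\abs{\nabla U}^p .
\]
These integrals are finite and $\pi<4$, so
$\int\omega\abs{\nabla U}^p\le\frac{\pi}{4-\pi}\int\abs{\nabla U}^p$.
Letting $L\to\infty$ proves \eqref{eq:moment}.
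\end{proof}

\subsection{Solutions of Wolff}

For inclusions, and only there, we use the exponential solutions of
Wolff~\cite{Wolff}, together with their stream functions in the sense
of~\cite{AL}.
They can be written down and checked directly.
The parametrization below also appears in \cite[section~2]{QXZZ}.
We write $\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$, which
is divergence free for every smooth $\psi$.

\begin{lemma}\label{lem:wolff}
For each $\tau\ge1$ there are smooth functions $u$ and $\psi$ on $\R^d$ such
that the flux of $u$ is $\nabla^\perp\psi$ and
\[
\abs{\nabla u}\ge c\,e^{\tau x_1},\qquad
\abs{u}+\abs{\nabla u}\le Ce^{\tau x_1},\qquad
\abs{\psi}+\abs{\nabla\psi}\le Ce^{(p-1)\tau x_1},
\]
where $c,C>0$ depend only on $p$.
In particular, $u$ is $p$-harmonic.
\end{lemma}

\begin{proof}
Let $\kappa=(p-2)/(p-1)$.
Since $\kappa<1$, the formulas
\[
s=\int_0^\theta(1-\kappa\cos^2t)\der t,\qquad
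a=\exp\bigl(\tfrac{\kappa}{2}\sin^2\theta\bigr)
\]
define $\theta$ and $a$ as smooth functions of $s\in\R$, and $a$ lies between
two positive constants.
Differentiating with respect to $\theta$ and dividing by $1-\kappa\cos^2\theta$
gives
\[
\frac{\mathrm d}{\mathrm ds}(a\cos\theta)=-a\sin\theta,\qquad
\frac{\mathrm d}{\mathrm ds}(a^{p-1}\sin\theta)=(p-1)a^{p-1}\cos\theta .
\]
With $s=\tau x_2$, set
\[
u=\frac{e^{\tau x_1}a\cos\theta}{\tau},\qquad
\psi=\frac{(e^{\tau x_1}a)^{p-1}\sin\theta}{(p-1)\tau}.
\]
Then $\nabla u=e^{\tau x_1}a\,\xi$ and
$\nabla^\perp\psi=(e^{\tau x_1}a)^{p-1}\xi$ with the same unit vector
$\xi=(\cos\theta,-\sin\theta,0,\dots,0)$.
All the claims follow.
\end{proof}

\section{Boundary determination}

Salo and Zhong~\cite{SZ} recovered $\sigma|_{\partial\Omega}$ by transplanting
Wolff solutions to the boundary, cutting them off, and estimating their
distance to true solutions.
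Brander~\cite{Bra} built on this to recover $\nabla\sigma|_{\partial\Omega}$
through a Rellich identity.
That argument needs Lieberman's boundary regularity theorem~\cite{Lie}, an
approximation by non-degenerate equations, and a reconstruction of the
pointwise Neumann data from the weak map.
We use none of these steps.

Two earlier ideas lie behind our proof.
Brander, Harrach, Kar and Salo~\cite{BHKS} used the monotonicity inequality to
find $\sigma|_{\partial\Omega}$ when $\Omega$ is strictly convex.
For $p=2$, Alessandrini~\cite{Ale} determined boundary derivatives from
solutions with a pole just outside the domain, and Ponce-Vanegas~\cite{PV}
obtained a two-term expansion of the energy in this way.
What we add is lemma~\ref{lem:quadrupole}, and the observation that the two
sides of \eqref{eq:mono} agree to first order in $\sigma-1$, so that they
capture the gradient as well.

Below, differentiability at $x_0\in\partial\Omega$ means that
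$\sigma(x)=\sigma(x_0)+\nabla\sigma(x_0)\cdot(x-x_0)+o(\abs{x-x_0})$ as
$x\to x_0$ within $\Omega$.

\begin{theorem}\label{thm:boundary}
Suppose $\partial\Omega$ is $C^1$ near $x_0\in\partial\Omega$, let $\nu$ be the
outer normal at $x_0$, and let $\alpha\in\R^d$ satisfy $\alpha\cdot\nu<0$.
For small $\eps>0$ there are functions $u_\eps\in W^{1,p}(\Omega)$, independent
of $\sigma$, such that the following holds for every non-degenerate
conductivity $\sigma$, with
\[
Q(\eps)=\frac{\ip{\Lambda_\sigma u_\eps}{u_\eps}}
{\int_\Omega\abs{\nabla u_\eps}^p\der x}.
\]
\begin{enumerate}
\item If $\sigma$ is continuous at $x_0$, then $Q(\eps)\to\sigma(x_0)$ as
$\eps\to0$.
\item If $\sigma$ is differentiable at $x_0$, then
$Q(\eps)=\sigma(x_0)+\eps\,\alpha\cdot\nabla\sigma(x_0)+o(\eps)$.
\end{enumerate}
In particular, if $\partial\Omega$ is $C^1$ and
$\sigma\in C^1(\overline\Omega)$ is positive, then $\sigma$ and $\nabla\sigma$
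can be reconstructed on $\partial\Omega$ from the weak Dirichlet to Neumann
map.
\end{theorem}

\begin{proof}
Take $x_0=0$ and write $H=\{y\,;y\cdot\nu<0\}$.

\emph{Placing the quadrupole.}
The exterior of $B$ is a countable union of open half-spaces at positive
distance from $B$, so $U$ has positive energy in one of them.
Compose $U$ with a rigid motion that maps $H$ onto this half-space, and
multiply by a constant.
The resulting function $V$ satisfies \eqref{eq:moment}, is $p$-harmonic outside
a closed ball $B'\subset\{y\,;y\cdot\nu>0\}$, and has
$\int_H\abs{\nabla V}^p\der y=1$.
The centre of mass of $\abs{\nabla V}^p$ over $H$ is a point of $H$.
A dilation about the origin and a translation orthogonal to $\nu$ move this
point to $\alpha$, and they preserve $H$.
After this change of variables and a new normalization,
\[
\int_H\abs{\nabla V}^p\der y=1,\qquad
\int_H y\,\abs{\nabla V}^p\der y=\alpha .
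\]

\emph{Rescaling.}
Let $u_\eps(x)=\eps^{1-d/p}V(x/\eps)$.
Since the boundary is $C^1$ near $0$, the characteristic function of
$\eps^{-1}\Omega$ converges almost everywhere to that of $H$, and
$\eps^{-1}\Omega$ is disjoint from $B'$ for small $\eps$.
For such $\eps$ the function $u_\eps$ is $p$-harmonic in all of $\Omega$.
For any bounded measurable $g$,
\[
\int_\Omega g\abs{\nabla u_\eps}^p\der x
=\int_{\eps^{-1}\Omega}g(\eps y)\abs{\nabla V}^p\der y .
\]
If $g$ is continuous at $0$, this tends to $g(0)$ by dominated convergence.
In particular, $E_1(u_\eps)\to1$.
If $g$ is differentiable at $0$ and $g(0)=0$, then
$\abs{g(\eps y)}/\eps\le C\abs{y}$.
By \eqref{eq:moment} dominated convergence applies again, and
\begin{equation}\label{eq:first}
\frac1\eps\int_\Omega g\abs{\nabla u_\eps}^p\der x
\to\int_H y\cdot\nabla g(0)\,\abs{\nabla V}^p\der y=\alpha\cdot\nabla g(0).
\end{equation}

\emph{Comparing the energies.}
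Both claims are unchanged if $\sigma$ is multiplied by a positive constant, so
we may assume $\sigma(0)=1$.
The two weights in \eqref{eq:mono},
\[
g_-=(p-1)\bigl(1-\sigma^{-\frac1{p-1}}\bigr)\qquad\text{and}\qquad
g_+=\sigma-1,
\]
are bounded and tend to zero at the origin.
Hence $E_\sigma(u_\eps)-E_1(u_\eps)\to0$.
If $\sigma$ is differentiable at $0$, then
$\nabla g_-(0)=\nabla g_+(0)=\nabla\sigma(0)$, so \eqref{eq:mono} and
\eqref{eq:first} give
\[
E_\sigma(u_\eps)-E_1(u_\eps)=\eps\,\alpha\cdot\nabla\sigma(0)+o(\eps).
\]
Dividing by $E_1(u_\eps)$ proves both claims.
The admissible vectors $\alpha$ span $\R^d$, so the whole gradient is
recovered.
\end{proof}

\begin{remark}
As in \cite{SZ,Bra}, the voltages can be supported in an arbitrarily small
neighbourhood of $x_0=0$.
Let $\eta\in C_c^\infty(\R^d)$ equal one on $B(0,2\delta)$, and let $z$ be the
centre of $B'$.
Inequality \eqref{eq:sphere} holds for $u_\eps$ on spheres centred at $\eps z$.
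Together with \eqref{eq:moment} it gives, for $\eps\abs{z}<\delta$,
\[
\int_{\Omega\setminus B(0,2\delta)}
\bigl(\abs{u_\eps}^p+\abs{\nabla u_\eps}^p\bigr)\der x
\le C\int_{\abs{y-z}>\delta/\eps}\abs{\nabla V}^p\der y=o(\eps).
\]
Keep the flux of $u_\eps$ as the field $J$ in \eqref{eq:dual}, and replace
$f=v=u_\eps$ by $f=v=\eta u_\eps$.
Both bounds change by $o(\eps)$.
So the theorem holds with
$\ip{\Lambda_\sigma(\eta u_\eps)}{\eta u_\eps}$ as the numerator of $Q$.
\end{remark}

\section{Detecting inclusions}

We now assume that the conductivity equals a known constant outside an
inclusion $D$.
After dividing by the constant, $D=\{x\in\Omega\,;\sigma(x)\ne1\}$.

Brander, Kar and Salo~\cite{BKS} adapted Ikehata's enclosure method~\cite{Ike}
to recover the convex hull of a Lipschitz inclusion across whose boundary a
non-degenerate conductivity jumps.
The jump and regularity assumptions were removed in~\cite{BHKS}.
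For $\sigma|_D=0$ or $\sigma|_D=\infty$, Brander, Ilmavirta and Kar~\cite{BIK}
obtained a superset of the hull, and the missing converse for $p\ne2$ is still
noted in~\cite{PMT}.
For non-degenerate $\sigma$ the argument below is essentially that
of~\cite{BHKS}.
The new step is to cut off the potential and the stream function, which handles
zero and infinite conductivity at the same time.

\begin{definition}
Given a unit vector $\rho$, choose orthonormal coordinates in which
$x_1=x\cdot\rho$, and let $u$ be the function of lemma~\ref{lem:wolff}.
The indicator function is
\[
I(\rho,\tau)=E_\sigma(u)-E_1(u)=\ip{\Lambda_\sigma u-\Lambda_1u}{u}.
\]
\end{definition}

\begin{theorem}\label{thm:inclusion}
Suppose that $\sigma\ge1$ in $\Omega$ or that $\sigma\le1$ in $\Omega$, and
that $\sigma$ is non-degenerate outside some compact set $K\subset\Omega$.
If $D$ has measure zero, then $I=0$.
Otherwise $I$ is positive in the first case and negative in the second, and
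\[
\lim_{\tau\to\infty}\frac{\log\abs{I(\rho,\tau)}}{p\tau}
=\esssup_{x\in D}\,x\cdot\rho
\qquad\text{for every unit vector $\rho$.}
\]
\end{theorem}

\begin{proof}
The claim for a null set is clear.
Assume that $D$ has positive measure, and write $t_0=\esssup_D x_1$.

Let $t<t_0$.
Put $m=(p-1)(1-\sigma^{-1/(p-1)})$ if $\sigma\ge1$, and $m=1-\sigma$ if
$\sigma\le1$.
Then $m>0$ in $D$ and $m=0$ elsewhere.
By \eqref{eq:mono} and lemma~\ref{lem:wolff},
\[
\pm I\ge\int_\Omega m\abs{\nabla u}^p\der x
\ge c^pe^{p\tau t}\int_{D\cap\{x_1>t\}}m\der x,
\]
with the plus sign if $\sigma\ge1$ and the minus sign if $\sigma\le1$.
The last integral is positive and independent of $\tau$.
This gives the sign of $I$, and shows that the lower limit is at least $t_0$.

Let $t>t_0$.
Since $\sigma=1$ almost everywhere in $\{x_1>t_0\}$, the functions $\sigma$ and
$1/\sigma$ are essentially bounded outside the compact set
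$K_0=K\cap\{x_1\le t_0\}$.
Fix $\chi\in C_c^\infty(\Omega\cap\{x_1<t\})$ that equals one near $K_0$, and
use \eqref{eq:dual} with
\[
f=u,\qquad v=(1-\chi)u,\qquad J=\nabla^\perp\bigl((1-\chi)\psi\bigr).
\]
The field $J-j=-\nabla^\perp(\chi\psi)$ is divergence free and compactly
supported in $\Omega$, so
$\int_\Omega J\cdot\nabla u=\int_\Omega j\cdot\nabla u=E_1(u)$.
Consider the three densities
\[
\sigma\abs{\nabla v}^p,\qquad \sigma^{-\frac1{p-1}}\abs{J}^{p'},\qquad
\abs{\nabla u}^p .
\]
They agree almost everywhere in $\{x_1\ge t\}$.
The first two vanish on $K_0$, so by lemma~\ref{lem:wolff} all three are at
most $Ce^{p\tau t}$ almost everywhere in $\{x_1<t\}$, with $C$ independent of
$\tau$.
Both bounds in \eqref{eq:dual} are therefore $E_1(u)+O(e^{p\tau t})$.
Thus $\abs{I}\le Ce^{p\tau t}$, and the upper limit is at most $t_0$.
\end{proof}

If $D$ is open and non-empty, the limit is the support function
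$h_D(\rho)=\sup_{x\in D}x\cdot\rho$, and the convex hull of $D$ is
\[
\{x\in\R^d\,;\,x\cdot\rho<h_D(\rho)\text{ for every unit vector }\rho\}.
\]
With $K=\emptyset$ we obtain \cite[theorem~6.2]{Thesis}.
With $K=\overline D$ we obtain \cite[theorem~6.1]{Thesis}, with the hull itself
in place of a superset; the sign of $I$ tells an insulator from a perfect
conductor.
Neither case needs any regularity of $\partial D$.

\section{Other results}

More is now known when the domain and the conductivity are $C^\infty$.
C\^arstea and Feizmohammadi~\cite{CF} proved interior uniqueness in the plane.
Qiu, Xu, Zhao and Zhou~\cite{QXZZ} prove it for $d\ge3$, and they report that a
preprint of Colbrook states the same result.
They also show that all boundary derivatives of $\sigma$ are uniquely
determined.
That proof linearizes the equation, and uses boundary regularity and the symbol
calculus of the linearized Dirichlet to Neumann map.
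Theorem~\ref{thm:boundary} is elementary, constructive and valid at low
regularity, but it stops at the first derivative, because the two sides of
\eqref{eq:mono} differ at second order in $\sigma-1$.

\begin{thebibliography}{99}

\bibitem{Ale} G.~Alessandrini,
\emph{Singular solutions of elliptic equations and the determination of
conductivity by boundary measurements},
J. Differential Equations 84 (1990), 252--272.

\bibitem{AL} G.~Aronsson and P.~Lindqvist,
\emph{On $p$-harmonic functions in the plane and their stream functions},
J. Differential Equations 74 (1988), 157--178.

\bibitem{Bra} T.~Brander,
\emph{Calder\'on problem for the $p$-Laplacian: first order derivative of
conductivity on the boundary},
Proc. Amer. Math. Soc. 144 (2016), 177--189.

\bibitem{Thesis} T.~Brander,
\emph{Calder\'on's problem for $p$-Laplace type equations},
doctoral thesis, University of Jyv\"askyl\"a, 2016, arXiv:1604.05844.

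\bibitem{BHKS} T.~Brander, B.~Harrach, M.~Kar and M.~Salo,
\emph{Monotonicity and enclosure methods for the $p$-Laplace equation},
SIAM J. Appl. Math. 78 (2018), arXiv:1703.02814.

\bibitem{BIK} T.~Brander, J.~Ilmavirta and M.~Kar,
\emph{Superconductive and insulating inclusions for linear and non-linear
conductivity equations},
Inverse Probl. Imaging 12 (2018), arXiv:1510.09029.

\bibitem{BKS} T.~Brander, M.~Kar and M.~Salo,
\emph{Enclosure method for the $p$-Laplace equation},
Inverse Problems 31 (2015), 045001.

\bibitem{Cal} A.~P.~Calder\'on,
\emph{On an inverse boundary value problem},
Seminar on Numerical Analysis and its Applications to Continuum Physics,
Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{CF} C.~I.~C\^arstea and A.~Feizmohammadi,
\emph{Two uniqueness results in the inverse boundary value problem for the
weighted $p$-Laplace equation}, arXiv:2405.04123.

\bibitem{Ike} M.~Ikehata,
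\emph{Reconstruction of the support function for inclusion from boundary
measurements},
J. Inverse Ill-Posed Probl. 8 (2000), 367--378.

\bibitem{Lie} G.~M.~Lieberman,
\emph{Boundary regularity for solutions of degenerate elliptic equations},
Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{MRV} V.~M.~Miklyukov, A.~Rasila and M.~Vuorinen,
\emph{Stagnation zones for $\mathcal A$-harmonic functions on canonical
domains}, arXiv:0801.4678.

\bibitem{PMT} G.~Piscitelli, V.~Mottola and A.~Tamburrino,
\emph{Monotonicity principle and ``$p$-Laplace signature'' for tomography in
nonlinear elliptic inverse problems}, arXiv:2608.23085.

\bibitem{PV} F.~Ponce-Vanegas,
\emph{Recovery of the derivative of the conductivity at the boundary},
arXiv:1908.08427.

\bibitem{QXZZ} D.~Qiu, X.~Xu, Y.~Zhao and T.~Zhou,
\emph{On an inverse boundary value problem for the weighted $p$-Laplace
equation}, arXiv:2612.07881.

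\bibitem{SZ} M.~Salo and X.~Zhong,
\emph{An inverse problem for the $p$-Laplacian: boundary determination},
SIAM J. Math. Anal. 44 (2012), 2474--2495.

\bibitem{Wolff} T.~H.~Wolff,
\emph{Gap series constructions for the $p$-Laplacian},
J. Anal. Math. 102 (2007), 371--394.

\end{thebibliography}

\end{document}
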